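\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\parskip\medskipamount
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\bf The mixing profile of random walk on graphs with inhomogeneous random edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start from any sparse graph on $n$ vertices and add random edges, either independently with arbitrary small probabilities or by random matchings between arbitrary large classes of half-edges. We prove one formula for the heat kernel along the random walk that holds for all these models. Divide time into intervals and charge each interval the smaller of two information costs, one computed on a tree-like cover and one under the annealed law. Minus the logarithm of the quenched heat kernel is the cost of the cheapest division. For bounded expected degrees, polynomially small edge probabilities and polylogarithmic times, the error is $O(\log\log n)$. In that case the formula determines the total variation profile from any fixed vertex up to a time shift of $O(\trel\log\log n)$. No symmetry, local limit or bound on the number of communities is assumed. As applications we prove cutoff from a typical vertex for arbitrary bounded degree graphs with random matchings in large communities, under a form of the product condition, and we compute the heat kernel of a random lift of an arbitrary graph.
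\end{abstract}

\section{Introduction}

Random walks on sparse random graphs tend to mix at an entropic time, when the walk on an associated infinite graph has spread over $n$ points. Hermon, \v{S}arkovi\'c and Sousi~\cite{HSS} showed how this can be prevented by a bounded number of communities. This paper asks what replaces the entropic time when the random edges have arbitrary structure and part of the graph is deterministic.

We work with two models. In both, $V$ is a set of $n$ vertices, $G_0$ is an arbitrary fixed multigraph on $V$, possibly without edges, and $\Delta\ge1$.

\begin{definition}[independent edges model]\label{def:ind}
Let $p:V\times V\to[0,\varepsilon]$ be symmetric, with $\deg_{G_0}(u)+\sum_vp(u,v)\le\Delta$ for all $u$. The graph $G$ is obtained from $G_0$ by adding, independently for each pair $u\ne v$, an edge $\{u,v\}$ with probability $p(u,v)$.
\end{definition}

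\begin{definition}[matching model]\label{def:match}
Attach half-edges to the vertices of $G_0$, keeping all total degrees at most $\Delta$. Partition the half-edges into classes of size at least $1/\varepsilon$. Each class is paired either with itself, in which case its size is even, or with one other class of the same size. The graph $G$ is obtained by choosing an independent uniform perfect matching for each such pair.
\end{definition}

We call the added edges \emph{random}, and the edges that could be added \emph{potential}. The first model contains stochastic block models, inhomogeneous random graphs~\cite{BJR} with bounded kernel, and sparse percolation on any graph of large enough degree. The second contains the configuration model, random lifts, graphs with an added matching~\cite{HSlyS}, and the $m$-communities model of~\cite{HSS} conditioned on its edges between communities.

Let $X$ be the lazy simple random walk on $G$, with transition matrix $P$. It does not move from an isolated vertex. We write $\PP_x^G$ for its law given $G$ when started at $x$, and $\PP_x$ for the joint (annealed) law of $G$ and $X$. Let $\F_t$ be generated by the vertices visited and the oriented edges crossed up to time $t$. Let $\C$ be the component of $x$, with stationary distribution $\pi$ and relaxation time $\trel$ (equal to $1$ if $\C=\{x\}$), and put
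\[
d_x(t)=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}.
\]
There is \emph{cutoff from $x$ at time $t_n$} if $d_x(\lfloor ct_n\rfloor)$ tends in probability to $1$ for every $c<1$ and to $0$ for every $c>1$. We abbreviate ``with probability $1-o(1)$'' to w.h.p.

\begin{definition}[the cover]
Orient each potential edge, and let $\Gamma$ be the free group that they generate. The graph $\wt G$ has vertex set $V\times\Gamma$. For each $\omega\in\Gamma$, an edge of $G_0$ from $u$ to $v$ gives an edge from $(u,\omega)$ to $(v,\omega)$, and a random edge $f$ from $u$ to $v$ gives an edge from $(u,\omega)$ to $(v,\omega f)$. Let $\wt P$ be the lazy walk on $\wt G$. The \emph{word} of a path in $G$ is the product of the letters $f^{\pm1}$ of the random edges it crosses. The lift of $X$ is $\wt X_t=(X_t,W_t)$, where $W_t$ is the word of the first $t$ steps.
\end{definition}

Each component of $\wt G$ is a tree of copies of components of $G_0$, and every lift of a random edge is a cut edge. For $r\le s$ we define the \emph{quenched}, \emph{local} and \emph{annealed information} of the interval $[r,s]$ by
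\begin{gather*}
I(r,s)=-\log P^{s-r}(X_r,X_s),\qquad \ell(r,s)=-\log\wt P^{s-r}(\wt X_r,\wt X_s),\\
a(r,s)=-\log\PP_x(X_s=v\mid\F_r)\big|_{v=X_s}.
\end{gather*}
Mixing is governed by $I$. The quantity $\ell$ ignores all cycles made by random edges, and $a$ is a function of the trajectory and of the law of $G$.

All parameters may depend on $n$. Throughout, $n$ exceeds an absolute constant and $T$ is an integer time horizon satisfying
\begin{equation}\label{eq:ass}
T\ge(\Delta+\log n)^3,\qquad 1/n\le\varepsilon\le T^{-40}.
\end{equation}
The exponents are not optimised. Put $M=2\lceil6\log n/\log(1/\varepsilon)\rceil+1$ and
\begin{equation}\label{eq:J}
J(t)=\min_{\substack{k\le M\\0=r_0<r_1<\dots<r_k=t}}\ \sum_{i=1}^k\min\big\{\ell(r_{i-1},r_i),\,a(r_{i-1},r_i)\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Consider either model, and assume~\eqref{eq:ass}. For every $x\in V$, with $\PP_x$-probability at least $1-1/T$,
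\[
\big|-\log P^t(x,X_t)-J(t)\big|\le20M\log T\qquad\text{for all }1\le t\le T.
\]
\end{theorem}

Suppose that $T$ is a power of $\log n$. The error is then $o(\log n)$ if $\varepsilon$ decays faster than every power of $\log n$. It is $O(\log\log n)$ if $\varepsilon\le n^{-\delta}$ for a fixed $\delta>0$, which is far below the usual cutoff window $\sqrt{\log n}$.

The formula yields the mixing profile. Define
\[
\Phi_x(t)=\PP_x^G\big(J(t)\le\log|\C|-22M\log T\big).
\]

\begin{theorem}\label{thm:profile}
In the setting of Theorem~\ref{thm:main}, for every $x$, with probability at least $1-2T^{-1/2}$ we have for all $1\le t\le T$
\[
d_x\big(t+\lceil23M\trel\log T\rceil\big)-2T^{-1/2}\ \le\ \Phi_x(t)\ \le\ d_x(t)+2T^{-1/2}.
\]
In particular, suppose that $2t_n\le T$ and that w.h.p.\ $M\trel\log T=o(t_n)$. Then there is cutoff from $x$ at time $t_n$ if and only if $\Phi_x(\lfloor ct_n\rfloor)$ tends in probability to $1$ for all $c\in(0,1)$ and to $0$ for all $c\in(1,2)$.
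\end{theorem}

We give two applications. Say that $G$ is a \emph{small-set expander} if there is $c>0$, independent of $n$, such that $\langle\phi,\phi-P\phi\rangle_\pi\ge c\|\phi\|_{L^2(\pi)}^2$ whenever $\pi(\operatorname{supp}\phi)\le c$.

\begin{theorem}\label{thm:cutoff}
Consider the matching model with $\Delta$ fixed and $1/n\le\varepsilon\le n^{-1+o(1)}$. Assume that each vertex carries a half-edge and that each component of $G_0$ carries at least three. Suppose that w.h.p.\ $G$ is connected and satisfies one of the following:
\begin{enumerate}
\item[(a)] $\trel\log(n\varepsilon\log n)=o(\log n)$;
\item[(b)] $\trel=o(\log n)$ and $G$ is a small-set expander.
\end{enumerate}
Then there is $h=h(G)$, between two positive constants depending only on $\Delta$, with the following property. For each $\eta\in(0,1)$, w.h.p.\ all but $o(n)$ vertices $x$ satisfy
\[
\min\{t:d_x(t)\le\eta\}=(1+o(1))\frac{\log n}{h}.
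\]
\end{theorem}

Here there may be $n^{o(1)}$ communities, and the deterministic edges inside and between them are unrestricted apart from the degree bound.

\begin{theorem}\label{thm:lift}
Let $H$ be any multigraph with degrees between $1$ and $\Delta$, and let $G$ be a uniformly random $N$-lift of $H$. Assume~\eqref{eq:ass} with $\varepsilon=1/N$. Write $\bar v$ for the projection of $v$, and $P_H$ for the lazy walk on $H$. Then for every $x$, w.h.p.\ for all $1\le t\le T$,
\[
-\log P^t(x,X_t)=\min\big\{\ell(0,t),\ \log N-\log P_H^t(\bar x,\bar X_t)\big\}+O(\log T).
\]
\end{theorem}

Both terms in this minimum are functions of the walk on $H$ alone.

These results have three limitations. They concern a fixed or typical starting vertex, not the worst one. They take $\trel$ as an input. They also say nothing when there are no random edges, and so they do not settle Peres's conjecture that bounded degree vertex-transitive expanders have cutoff (see~\cite{LS,Alt}).

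\subsection{Related work}

The study of cutoff on sparse random graphs began with Lubetzky and Sly~\cite{LS}, and the entropic time was identified in~\cite{BLPS,BCS}. Ben-Hamou~\cite{BH} treated the non-backtracking walk with two communities. The paper~\cite{HSS}, which is our starting point, treats the simple walk with boundedly many communities of comparable size. Directed block models are studied in~\cite{BPQ}. Tree-like covers of the kind used here appear in the work of Hermon, Sly and Sousi~\cite{HSlyS} on one uniform matching, which was extended in~\cite{BHSS,Dub}. For lifts and coverings see~\cite{CK,BL}, and for a geometric model without cutoff see~\cite{small}.

The $m$-communities graphs are shown in~\cite{HSS} to satisfy (b) throughout their cutoff regime, and the graphs of~\cite{HSlyS} are expanders. Theorem~\ref{thm:cutoff} thus contains both cutoff theorems for the lazy walk from a typical vertex. Those papers also handle the worst starting vertex. We know of no earlier formula covering arbitrary edge probabilities and an arbitrary deterministic part.

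Passing from information to total variation by the Poincar\'e inequality is standard~\cite{BLPS,Salez}, and its small-set refinement is from~\cite{GMT}. Conditioning on one sampled object and sorting its competitors by their overlap with it is the planting method; see for example~\cite{MNSZ}.

\subsection{Organisation}

Section~\ref{sec:overview} explains the argument. Section~\ref{sec:paths} contains the estimates that use the law of $G$. Theorems~\ref{thm:main} and~\ref{thm:profile} are proved in Sections~\ref{sec:shortcuts} and~\ref{sec:tv}, and the applications in Section~\ref{sec:apps}.

\section{Overview}\label{sec:overview}

Here is an informal example of why~\eqref{eq:J} needs several intervals. Start the walk in a community of size $\sqrt n$, which it fills before escaping at time $\sigma$ into a community of size about $n$. Shortly after $\sigma$ the annealed walk is spread over the whole graph, and the walk on the cover may have spread further still. The actual walk has only begun to spread from its $\sqrt n$ possible exits. Its information is about $a(0,\sigma)+\ell(\sigma,t)$.

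The inequality $I(0,t)\le J(t)+O(M\log T)$ is easy. The quenched information is subadditive, it is at most $\ell$, and it rarely exceeds $a$ by much. The content of Theorem~\ref{thm:main} is that nothing else can make the heat kernel large.

To prove this we condition on the trajectory $X$ and consider any other path from $X_0$ to $X_t$. We cut this path into excursions from the set of vertices visited by $X$. An excursion is a \emph{shortcut} if its lift does not rejoin $\wt X$ at the corresponding point. Everything between two shortcuts is bounded by a Green function of the actual cover. Nothing is averaged in this bound, so it needs no regeneration structure and no assumption on $G_0$.

A shortcut uses no edge of $X$. Its conditional expected weight is therefore bounded by a deterministic kernel, and a change of measure compares this kernel with $e^{-a}$. We apply Markov's inequality to each pair of endpoints separately, so we never need different shortcuts to be independent. This loses a power of $T$ per shortcut. The loss is affordable because the shortcuts between two given points have total weight at most $T^{15}\varepsilon$, which limits how many can matter.

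\section{Annealed path estimates}\label{sec:paths}

A \emph{path} is a starting vertex with a sequence of steps. Each step either holds, or crosses an edge of $G_0$ or a potential edge in a given direction. Let $w(\gamma)$ be the probability, given $G$, that the walk from the first vertex of $\gamma$ follows $\gamma$. It is zero if $\gamma$ uses an absent edge. Set
\[
g=\sum_{j=0}^TP^j,\qquad\wt g=\sum_{j=0}^T\wt P^j,\qquad B(u,v)=\E[g(u,v)+g(v,u)].
\]
Let $D$ be the maximum of $1$ and the degrees of $G$. Chernoff's bound gives $\E D=O(\Delta+\log n)=O(T^{1/3})$. By reversibility,
\begin{equation}\label{eq:col}
\sum_ug(u,v)\le(T+1)\max\{1,\deg v\}.
\end{equation}
Hence the symmetric kernel $B$ has row sums at most $(T+1)(\Delta+2)\le T^2$.

\begin{lemma}\label{lem:change}
Let $Z$ be discrete with conditional law $\mu$ given a $\sigma$-algebra $\mathcal G$, and let $\nu$ be a $\mathcal G$-measurable measure of mass at most $R$. Then $\PP(\nu(Z)>\lambda\mu(Z))\le R/\lambda$.
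\end{lemma}

\begin{proof}
We have $\E[\nu(Z)/\mu(Z)\mid\mathcal G]\le R$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:indep}
In both models the following hold for paths of length at most $T$.
\begin{enumerate}
\item[(i)] If $j\le3$ and none of $\gamma_1,\dots,\gamma_j$ uses the potential edge $f$, then
\[
\E\Big[\one\{f\in G\}\prod_iw(\gamma_i)\Big]\le2\varepsilon\,\E\Big[\prod_iw(\gamma_i)\Big].
\]
\item[(ii)] Suppose that $\beta$ starts and ends on $\gamma$, begins by crossing an edge, has no interior vertex on $\gamma$, and uses no edge of $\gamma$. Then, with $\kappa=8(\Delta+2)$,
\[
\E[w(\gamma)w(\beta)]\le\kappa\,\E[w(\gamma)]\,\E[w(\beta)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the matching model, $w(\gamma)$ is a constant times the indicator that the edges of $\gamma$ are present. Given at most $3T$ edges, a further compatible edge in a class of size $N\ge1/\varepsilon$ has conditional probability between $1/N$ and $1/(N-7T)$. This gives (i). It also gives (ii), with the constant $(1-7T\varepsilon)^{-T}\le2$.

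In the independent edges model, adding an edge that $\gamma$ does not use can only decrease $w(\gamma)$. This gives (i).

For (ii), let $U$ be the vertex set of $\gamma$ and $Y$ the set of interior vertices of $\beta$. Let $Z_\beta$ consist of the potential edges used by $\beta$ that touch $U$; there are at most two. Let $Z$ consist of $Z_\beta$ and all potential edges between $U$ and $Y$. Then $|Z|\varepsilon\le1/2$.

Let $w_1$ be the value of $w(\gamma)$ after deleting the edges in $Z$. Let $w_2$ be the indicator that the first edge of $\beta$ is present, times the probabilities of its remaining steps computed after deleting the edges in $Z\setminus Z_\beta$. Then $w(\gamma)\le w_1$ and $w(\beta)\le w_2$. Now $w_1$ depends only on edges outside $Z$ that touch $U$, while $w_2$ depends only on $Z_\beta$ and on edges not touching $U$. So
\[
\E[w(\gamma)w(\beta)]\le\E w_1\,\E w_2.
\]
Restricting to the event that all of $Z$ is absent gives $\E w(\gamma)\ge\E w_1/2$. Let $d$ be the degree of the first vertex of $\beta$, not counting edges in $Z$. If all of $Z\setminus Z_\beta$ is absent then $w(\beta)\ge w_2/(2d+4)$. This event, $w_2$ and $d$ are independent, and $\E d\le\Delta$. Jensen's inequality gives $\E w(\beta)\ge\E w_2/(4\Delta+8)$, and (ii) follows.
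\end{proof}

Fix $t\le T$. Let $f$ be a random edge crossed by time $t$, and suppose that its first crossing goes from $y$ to $y'$. Removing the crossings of $f$ cuts $(X_s)_{s\le t}$ into pieces, possibly of length zero. A piece is \emph{far} if it follows a crossing in the same direction as the first one. All other pieces, including the initial one, are \emph{near}. Thus each far piece starts at $y'$, the initial piece ends at $y$, and every other near piece starts at $y$. Let $\mathrm{Near}_f$ and $\mathrm{Far}_f$ be the sets of vertices visited by the two kinds of pieces.

\begin{lemma}\label{lem:sep}
Let $K\ge0$ be a deterministic matrix on $V$ with row sums at most $R$. For every $x$ and $t\le T$,
\[
\E_x\sum_f\ \sum_{z\in\mathrm{Near}_f}\ \sum_{z'\in\mathrm{Far}_f}K(z,z')\le T^7\varepsilon R.
\]
\end{lemma}

\begin{proof}
Let $g_f(u,v)$ be the sum of $w(\gamma)$ over paths from $u$ to $v$ of length at most $T$ that do not use $f$. Fix a direction of $f$, from $y$ to $y'$, and vertices $z,z'$. Consider the event that $f$ is first crossed in this direction, $z\in\mathrm{Near}_f$ and $z'\in\mathrm{Far}_f$. The vertex $z$ lies on the initial piece or on a later one. By a union bound over the starting times of the pieces involved and the Markov property, the event has $\PP_x^G$-probability at most
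\[
\one\{f\in G\}\,T^2\big[g_f(x,z)g_f(z,y)+g_f(x,y)g_f(y,z)\big]\,g_f(y',z').
\]
On taking expectations, Lemma~\ref{lem:indep}(i) lets us replace the indicator by $2\varepsilon$, and then $g_f$ by $g$. There are at most $\Delta^2$ oriented potential edges from $y$ to $y'$. Multiply by $K(z,z')$ and sum over $y'$ using~\eqref{eq:col}, then over $z'$, and then over $y$ and $z$. The result is at most
\[
4\varepsilon\Delta^2T^2(T+1)^3R\,\E D\le T^7\varepsilon R.\qedhere
\]
\end{proof}

The \emph{trace} is the graph formed by the vertices visited and the edges crossed up to time $t$. Let $A_t\in\F_t$ be the event that every random edge of the trace is a cut edge of the trace. On $A_t$, contracting the $G_0$-edges of the trace leaves a tree. Hence on $A_t$, for $r,s\le t$, we have $W_r\ne W_s$ exactly when some random edge is crossed an odd number of times between times $r$ and $s$. In particular $X_r=X_s$ implies $\wt X_r=\wt X_s$.

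\begin{corollary}\label{cor:small}
For all $x,v\in V$ and $r,s\le t\le T$,
\begin{gather}
\PP_x(A_t^c)\le T^7\varepsilon,\label{eq:A}\\
\E_x\big[\one_{A_t}\one\{W_r\ne W_s\}B(X_r,X_s)\big]\le T^9\varepsilon,\label{eq:diff}\\
\sum_{j=0}^T\PP_x(X_j=v,\ W_j\ne1)\le T^9\varepsilon.\label{eq:same}
\end{gather}
\end{corollary}

\begin{proof}
Every edge of the trace other than $f$ lies within a piece. So $f$ is a cut edge whenever $\mathrm{Near}_f$ and $\mathrm{Far}_f$ are disjoint. Lemma~\ref{lem:sep} with the identity matrix gives~\eqref{eq:A}.

On $A_t$ the crossings of each random edge alternate in direction. If also $W_r\ne W_s$, then for some $f$ one of $X_r,X_s$ lies in $\mathrm{Near}_f$ and the other in $\mathrm{Far}_f$. Taking $K=B$ gives~\eqref{eq:diff}. Taking $K(z,z')=\one\{\{z,z'\}=\{x,v\}\}$ and using~\eqref{eq:A} bounds each term of~\eqref{eq:same} by $2T^7\varepsilon$.
\end{proof}

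\section{Controlling the shortcuts}\label{sec:shortcuts}

Fix $1\le t\le T$, work on $A_t$, and let $U=\{X_0,\dots,X_t\}$. Every $u\in U$ has a unique lift $\hat u=(u,W(u))$ among $\wt X_0,\dots,\wt X_t$.

\begin{definition}
An \emph{excursion} from $u\in U$ to $v\in U$ is a path from $u$ to $v$, of length between $1$ and $T$, with no interior vertex in $U$. It is a \emph{shortcut} if its word differs from $W(u)^{-1}W(v)$. Let $b(u,v)$ be the sum of $w(\beta)$ over the shortcuts $\beta$ from $u$ to $v$.
\end{definition}

Cut a path of length $t$ from $X_0$ to $X_t$ into excursions. A run of excursions from $u$ to $v$ containing no shortcut lifts to a path from $\hat u$ to $\hat v$ of the same weight. Summing over the endpoints of the shortcuts gives $P^t(X_0,X_t)\le\sum_{m\ge0}S_m$, where $S_0=\wt g(\wt X_0,\wt X_t)$ and
\begin{equation}\label{eq:Sm}
S_m=\sum_{u_1,v_1,\dots,u_m,v_m\in U}\wt g(\wt X_0,\hat u_1)\,b(u_1,v_1)\,\wt g(\hat v_1,\hat u_2)\cdots b(u_m,v_m)\,\wt g(\hat v_m,\wt X_t).
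\end{equation}

\begin{prop}\label{prop:factors}
With $\PP_x$-probability $1-O(T^{-2})$ the following holds for all $1\le t\le T$. The event $A_t$ occurs,
\begin{equation}\label{eq:b1}
b(u,v)\le T^{15}\varepsilon\qquad\text{for all }u,v\in U,
\end{equation}
and for all $0\le q\le r<s\le t$,
\begin{equation}\label{eq:b2}
b(X_q,X_s)\le T^{15}e^{-a(r,s)},\qquad\wt g(\wt X_q,\wt X_s)\le T^{15}e^{-\ell(r,s)}.
\end{equation}
\end{prop}

\begin{proof}
It is enough to bound the failure probability by $O(T^{-3})$ for each $t$. The event $A_t$ is covered by~\eqref{eq:A}.

An excursion that begins by holding, or that uses an edge of the trace, consists of a single step. On $A_t$ it is not a shortcut. So Lemma~\ref{lem:indep}(ii) applies to the trajectory $\gamma$ and any shortcut $\beta$. It gives
\[
\E_x[w(\beta)\mid\F_t]=\frac{\E[w(\gamma)w(\beta)]}{\E[w(\gamma)]}\le\kappa\,\E[w(\beta)].
\]
Whether a path is a shortcut is determined by $\F_t$. Therefore on $A_t$, for $u,v\in U$,
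\begin{equation}\label{eq:cond}
\E_x[b(u,v)\mid\F_t]\le\kappa\,\E[g(u,v)]\le\kappa B(u,v).
\end{equation}
If $W(u)=W(v)$, then every shortcut from $u$ to $v$ has a non-trivial word. In that case~\eqref{eq:same}, applied with starting point $u$, bounds the left side of~\eqref{eq:cond} by $\kappa T^9\varepsilon$. Together with~\eqref{eq:diff} this shows that, for all $q,s\le t$,
\[
\E_x[\one_{A_t}b(X_q,X_s)]\le2\kappa T^9\varepsilon\le T^{10}\varepsilon.
\]
Markov's inequality and a union bound over $q,s$ give~\eqref{eq:b1}.

In the same way,~\eqref{eq:cond} shows that $b(X_q,X_s)\le T^6B(X_q,X_s)$ for all $q,s\le t$, except with probability $O(T^{-3})$. For $q\le r$ the measure $B(X_q,\cdot)$ is $\F_r$-measurable and has mass at most $T^2$. By Lemma~\ref{lem:change},
\[
\PP_x\big(B(X_q,X_s)>T^9e^{-a(r,s)}\big)\le T^{-7}.
\]
A union bound over triples gives the first part of~\eqref{eq:b2}. For the second part, apply Lemma~\ref{lem:change} to $Z=\wt X_s$, conditionally on $G$ and $\F_r$, with $\nu=\wt g(\wt X_q,\cdot)$ of mass $T+1$.
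\end{proof}

On the event of Proposition~\ref{prop:factors}, the bounds $|U|\le T+1$ and $\wt g\le T+1$ give
\begin{equation}\label{eq:tail}
S_m\le(T+1)(T^{19}\varepsilon)^m\le(T+1)\varepsilon^{m/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:meanfield}
P^t(X_0,X_t)\le T^{15}e^{-\ell(0,t)}+T^{21}\varepsilon\qquad\text{for all }1\le t\le T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound on $I$.} Projecting paths from $\wt G$ to $G$ shows that $I(r,s)\le\ell(r,s)$. Apply Lemma~\ref{lem:change} to $X_s$, conditionally on $G$ and $\F_r$, with $\nu=\PP_x(X_s\in\cdot\mid\F_r)$. With probability $1-O(T^{-2})$ we get $I(r,s)\le a(r,s)+4\log T$ for all $r<s\le T$. Since $I(q,s)\le I(q,r)+I(r,s)$ for $q\le r\le s$, it follows that
\[
I(0,t)\le J(t)+4M\log T.
\]

\emph{Lower bound on $I$.} Work on the event of Proposition~\ref{prop:factors}. We may also assume that $P^t(X_0,X_t)\ge n^{-2}$ for all $t\le T$, since this fails with probability at most $T/n$. Let $m_0=(M-1)/2$, so that $\varepsilon^{m_0/2}\le n^{-3}$. By~\eqref{eq:tail},
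\[
\sum_{m>m_0}S_m\le2(T+1)n^{-3}\le\tfrac12P^t(X_0,X_t).
\]

Now take one product in~\eqref{eq:Sm}, with $m\le m_0$. Write its vertices $X_0,u_1,v_1,\dots,v_m,X_t$ as $X_{q_0},\dots,X_{q_{2m+1}}$, where $q_0=0$, $q_{2m+1}=t$ and all $q_i\le t$. These times need not increase, so put $r_i=\max\{q_0,\dots,q_i\}$. If $r_i>r_{i-1}$, then $q_{i-1}\le r_{i-1}<r_i=q_i$, and~\eqref{eq:b2} bounds the $i$-th factor by
\[
T^{15}\exp\big(-\min\{\ell(r_{i-1},r_i),a(r_{i-1},r_i)\}\big).
\]
Every other factor is at most $T^{15}$. The distinct values of $r_i$ divide $[0,t]$ into at most $M$ intervals, so the product is at most $T^{15M}e^{-J(t)}$. Hence
\[
P^t(X_0,X_t)\le2\sum_{m\le m_0}S_m\le2(m_0+1)(T+1)^{2m_0}T^{15M}e^{-J(t)}\le T^{20M}e^{-J(t)}.
\]
The total failure probability is $O(T^{-2})$, which is at most $1/T$.
\end{proof}

\section{Back to total variation}\label{sec:tv}

\begin{lemma}\label{lem:finish}
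Let $R\ge1$, and let $\mu$ be a probability measure on $\C$ with $\mu\{v:\mu(v)>R\pi(v)\}\le\theta$. Then
\[
\|\mu P^s-\pi\|_{\mathrm{TV}}\le\theta+\sqrt R\,e^{-s/\trel}.
\]
If $G$ is a connected small-set expander with constant $c$, and $s'=\lceil c^{-1}\log R\rceil$, then
\[
\|\mu P^{s+s'}-\pi\|_{\mathrm{TV}}\le\theta+\sqrt{1+2/c}\;e^{-s/\trel}.
\]
\end{lemma}

\begin{proof}
Let $\psi=(\mu/\pi)\one\{\mu\le R\pi\}$. Then $\mu-\psi\pi$ has mass at most $\theta$, and $\|\psi\|^2\le R$ in $L^2(\pi)$. The first claim follows from $\|P^s\psi-\pi(\psi)\|\le e^{-s/\trel}\|\psi\|$.

For the second, write $\mathcal E(\phi)=\langle\phi,\phi-P\phi\rangle_\pi$. If $\phi\ge0$ and $\pi(\phi)\le1$, then the support of $(\phi-1/c)_+$ has measure at most $c$. Therefore
\[
\mathcal E(\phi)\ge\mathcal E\big((\phi-1/c)_+\big)\ge c\|(\phi-1/c)_+\|^2\ge c\|\phi\|^2-2.
\]
By laziness $\|P\phi\|^2\le\|\phi\|^2-\mathcal E(\phi)\le(1-c)\|\phi\|^2+2$. Iterating gives $\|P^{s'}\psi\|^2\le1+2/c$, and we conclude as before.
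\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
By Markov's inequality, with probability at least $1-2T^{-1/2}$ the graph satisfies $D\le T$, and the conclusion of Theorem~\ref{thm:main} fails with $\PP_x^G$-probability at most $T^{-1/2}$. Fix such a graph. Then $1/(T|\C|)\le\pi(v)\le T/|\C|$ for $v\in\C$.

Suppose that the conclusion of Theorem~\ref{thm:main} holds. On the event defining $\Phi_x(t)$ we then have $P^t(x,X_t)\ge T^2/|\C|\ge T\pi(X_t)$. The set $\{v:P^t(x,v)\ge T\pi(v)\}$ has stationary measure at most $1/T$. Hence $d_x(t)\ge\Phi_x(t)-T^{-1/2}-T^{-1}$.

Off the event defining $\Phi_x(t)$ we have instead $P^t(x,X_t)\le T^{42M}/|\C|\le T^{43M}\pi(X_t)$. Lemma~\ref{lem:finish} with $R=T^{43M}$ and $\theta=\Phi_x(t)+T^{-1/2}$ gives the other inequality. The criterion for cutoff follows from the two inequalities and the monotonicity of $d_x$.
\end{proof}

\section{Communities and lifts}\label{sec:apps}

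\subsection{Cutoff with large communities}

Assume the hypotheses of Theorem~\ref{thm:cutoff}, and take $T=\lceil(\Delta+\log n)^3\rceil$. By~\eqref{eq:meanfield}, the main task is to show that $\ell(0,t)$ is concentrated. We use two facts about infinite graphs from~\cite[Chapters 2 and 6]{LP}. The first is Thomson's principle: the effective resistance from a vertex to infinity is at most the energy of any unit flow. The second is Cheeger's inequality: if $|\partial S|\ge\varphi\sum_{v\in S}\deg v$ for all finite $S$, then the lazy walk has spectral radius at most $1-\varphi^2/4$. A \emph{copy} means a copy in $\wt G$ of a component of $G_0$.

\begin{lemma}\label{lem:cover}
There are $\rho<1$ and $c_1>0$, depending only on $\Delta$, such that the following hold for every realisation of $G$.
\begin{enumerate}
\item[(i)] $\wt P^j(y,z)\le\sqrt\Delta\,\rho^j$ for all $y,z,j$.
\item[(ii)] Let $o,y$ lie in one component of $\wt G$. With probability at least $c_1$, the walk from $y$ crosses a random edge leading away from $o$ within three steps and never returns to the tail of that edge.
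\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset\wt G$ be finite. Suppose that it carries $k_1\ge|S|$ half-edges and has $k$ components with respect to the $G_0$-edges. Random edges are cut edges, so at most $k$ of them lie inside $S$. Thus $k_1\le|\partial S|+2k$. A component that is not a whole copy has a $G_0$-edge in $\partial S$, and a whole copy carries at least three half-edges. Thus $k\le|\partial S|+k_1/3$. Together these give $|S|\le k_1\le9|\partial S|$, and (i) follows from Cheeger's inequality.

Every vertex lies in a connected subset of its copy that has at most three vertices and carries at least three half-edges. Send a unit flow across a random edge. Whenever it enters a copy, split it equally between two other half-edges, using at most two $G_0$-edges. The energy is at most $3\sum_{j\ge0}2^j4^{-j}=6$. So from the tail of a random edge, the walk crosses it at once and never returns with probability at least $1/(12\Delta)$. At most one half-edge in the copy of $y$ leads towards $o$, and another lies within distance two of $y$. This proves (ii).
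\end{proof}

\begin{lemma}\label{lem:add}
Fix $C>0$. Uniformly in $G$, $x$ and $0\le r\le t\le C\log n$, with $\PP_x^G$-probability $1-o(1)$,
\[
0\le\ell(0,r)+\ell(r,t)-\ell(0,t)\le O\big((\log n)^{2/3}\big).
\]
\end{lemma}

\begin{proof}
The left inequality always holds. Let $L=\lfloor(\log n)^{1/3}\rfloor$. We claim that w.h.p.\ some vertex $y$ within distance $L^2$ of $\wt X_r$ lies on every path from $\wt X_0$ to $\wt X_t$. If $t-r\le L^2$, take $y=\wt X_t$.

Otherwise divide $[r,r+L^2]$ into $L$ periods of length $L$. Call a period successful if, in its first three steps, the walk crosses a random edge leading away from $\wt X_0$ and then avoids the tail of this edge for the rest of the period. By Lemma~\ref{lem:cover}(ii), some period is successful with probability at least $1-(1-c_1)^L$. By Lemma~\ref{lem:cover}(i), the probability of a later return to the tail is $O(L^2\rho^L)$. The head of the edge then serves as $y$.

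Given such a $y$, we extend paths by a geodesic between $y$ and $\wt X_r$ to get
\[
\wt P^t(\wt X_0,\wt X_t)\le\sum_{j\le t}\wt P^j(\wt X_0,y)\wt P^{t-j}(y,\wt X_t)\le(2\Delta)^{2L^2}\,\wt g(\wt X_0,\wt X_r)\,\wt g(\wt X_r,\wt X_t).
\]
By Lemma~\ref{lem:change}, the last two factors are w.h.p.\ at most $T^2e^{-\ell(0,r)}$ and $T^2e^{-\ell(r,t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Fix a connected $G$ satisfying (a) or (b). In both cases $\trel=o(\log n)$. Start the walk from $\pi$, let $t_0=\lfloor\log n\rfloor$, and define $h=\E_\pi^G[\ell(0,t_0)]/t_0$. By Lemma~\ref{lem:cover}(i),
\[
\log(1/\rho)-o(1)\le h\le\log(2\Delta).
\]

Fix $C=3/\log(1/\rho)+1$ and a large integer $k$. Put $L=\lfloor t_0/k\rfloor$ and $Z_i=\ell((i-1)L,iL)$. Left multiplication by $\Gamma$ preserves $\wt G$, so $Z_i$ is a function of the steps of $X$ in the $i$-th block. The sequence $(Z_i)$ is therefore stationary, with values in $[0,L\log(2\Delta)]$. For $|i-j|\ge2$ the spectral gap gives $|\operatorname{Cov}(Z_i,Z_j)|=O(L^2e^{-L/\trel})=o(L^2)$. Applying Lemma~\ref{lem:add} a bounded number of times, we obtain uniformly for $t\le C\log n$
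\[
\E_\pi^G\Big|\ell(0,t)-\frac tL\,\E_\pi^GZ_1\Big|\le\big(O(k^{-1/2})+o(1)\big)\log n.
\]
The case $t=t_0$ compares $\E_\pi^GZ_1/L$ with $h$. Since $k$ is arbitrary,
\[
\max_{t\le C\log n}\E_\pi^G|\ell(0,t)-ht|=o(\log n).
\]

Let $\theta\to0$ slowly, and put $t_\pm=\lfloor(1\pm\theta)h^{-1}\log n\rfloor$. The measure $\pi$ is within a factor $\Delta$ of uniform. Hence for all but $o(n)$ vertices $x$, with $\PP_x^G$-probability $1-o(1)$,
\[
\ell(0,t_-)\le(1-\theta/2)\log n\qquad\text{and}\qquad\ell(0,t_+)\ge\log n.
\]
As $I\le\ell$, the first bound puts all but $o(1)$ of the mass of $P^{t_-}(x,\cdot)$ on at most $n^{1-\theta/2}=o(n)$ vertices. So $d_x(t_-)\to1$.

Next average the failure probability of~\eqref{eq:meanfield} over $x$ and use Markov's inequality. W.h.p., for all but $o(n)$ vertices $x$, that bound holds with $\PP_x^G$-probability $1-o(1)$. With the lower bound on $\ell(0,t_+)$ it gives
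\[
P^{t_+}(x,X_{t_+})\le n\varepsilon T^{22}\,\pi(X_{t_+}).
\]
Apply Lemma~\ref{lem:finish} with $R=n\varepsilon T^{22}$, using its first part under (a) and its second part under (b). We obtain $d_x(t_++s)\to0$ for some $s=o(\log n)$.
\end{proof}

\subsection{Random lifts}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
This is the matching model with $G_0$ empty and one pair of classes of size $N$ for each edge of $H$. We know that $I(0,t)\le\ell(0,t)$. Lemma~\ref{lem:change} with $\nu(v)=P_H^t(\bar x,\bar v)/N$ gives the other upper bound on $I(0,t)$.

For the lower bound let $g_H=\sum_{j\le T}P_H^j$. The law of $G$ is invariant under permutations of each fibre, so $\E g(u,v)\le g_H(\bar u,\bar v)/(N-1)$ for $u\ne v$. By~\eqref{eq:cond} and Markov's inequality, w.h.p.\ for all $t\le T$ and $u,v\in U$,
\[
b(u,v)\le T^{15}g_H(\bar u,\bar v)/N.
\]
The case $u=v$ here comes from~\eqref{eq:b1} and $g_H(\bar u,\bar u)\ge1$. Also $\wt g(\hat u,\hat v)\le g_H(\bar u,\bar v)$. Thus~\eqref{eq:Sm} gives $\sum_{m\ge1}S_m\le\nu'(\bar X_t)/N$, where
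\[
\nu'=N\sum_{m\ge1}\big((T+1)^2T^{15}/N\big)^m\,g_H^{2m+1}(\bar x,\cdot)
\]
and $g_H^{2m+1}$ is a matrix power. The measure $\nu'$ is deterministic and has mass at most $T^{21}$. Lemma~\ref{lem:change} now shows that w.h.p., for all $1\le t\le T$,
\[
P^t(x,X_t)\le T^{15}e^{-\ell(0,t)}+T^{24}P_H^t(\bar x,\bar X_t)/N.
\]
Taking logarithms finishes the proof.
\end{proof}

\end{document}
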